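\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
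\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title[A quasi-Hopf algebra not coming from a Hopf algebra]
{A finite quantum group which does not come from a Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a complex quasi-Hopf algebra of dimension $72$ whose
representation category cannot be obtained from that of any finite
dimensional Hopf algebra by Morita equivalences, equivariantizations,
de-equivariantizations, group extensions, and adding or removing
semisimple factors. We show that there are infinitely many classes of
quasi-Hopf algebras with this property. The main tool is an invariance
theorem for the infinitesimal braiding of an arbitrary finite tensor
category.
\end{abstract}

\maketitle

\section{Introduction}

Many finite dimensional quasi-Hopf algebras are not twist equivalent
to Hopf algebras, but differ from them only by a finite group. The
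model case is the algebra $A_q(\g)$ of \cite{EG1}. Etingof and Gelaki
showed in \cite{EG2} that $\Rep A_q(\g)$ is a de-equivariantization of
$\Rep\mathfrak u_q(\mathfrak b)$, and used this to compute its
Drinfeld center. The same mechanism underlies the classification
results of Angiono \cite{A}, Angiono and Galindo \cite{AG}, and Huang,
Liu, Yang and Ye \cite{HLYY}. It also accounts for many of the cases
in Li's recent classification of twisted Nichols algebras of rank two
\cite{Li}.

It is therefore natural to ask whether \emph{every} finite dimensional
quasi-Hopf algebra is a Hopf algebra modified by semisimple data. To
make this precise, we call two finite tensor categories
\emph{isogenous} if they are connected by Morita equivalences and by
condensations of \'etale algebras lying in fusion subcategories of the
center. These operations, which may be used in either direction,
include de-equivariantization, extension by a finite group, and the
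Deligne product with an arbitrary fusion category. In particular, all
fusion categories are isogenous to $\Vect$. So the usual way of
showing that a quasi-Hopf algebra is genuine, which is to exhibit a
semisimple quotient with no fiber functor, gives no information about
isogeny.

Our main result is that the answer is negative. We construct a
quasi-Hopf algebra $K$ of dimension $72$ which is not isogenous to any
finite dimensional Hopf algebra. The same holds for $K\ot A$, where
$A$ is any quasi-Hopf algebra of dimension prime to $6$, and this
gives infinitely many isogeny classes containing no Hopf algebra. To
our knowledge, no such class was known before. Thus the theory of
finite dimensional quasi-Hopf algebras cannot be reduced, by these
operations, to that of Hopf algebras and fusion categories.

The proof has three parts. First, we attach to every finite tensor
category a braided object, which extends the infinitesimal braiding of
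Andruskiewitsch and Schneider \cite{AS}, and we show that an isogeny
can change it no more than a Morita equivalence can. Second, we
describe the Morita class of $\Rep K$, using the filtration method of
Etingof and Ostrik \cite{EO} and Mombelli \cite{M}. Throughout this
class the infinitesimal braiding is a Hecke braiding of dimension $2$,
modeled on the vector object of $\mathfrak{sl}_3$ at level $3$. Third,
such a braiding cannot be realized over a semisimple Hopf algebra.
This last obstruction was discovered by Galindo, Hong and Rowell
\cite{GHR} in their study of localizations of braid group
representations. We include a direct proof of the version that we
need.

Section 2 introduces the infinitesimal braiding and isogenies, and
Section 3 contains the construction of $K$. The main results are
stated in Section 4, where the non-existence of a Hopf algebra is
deduced from two structural theorems. These are proved in Sections 5
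and 6.

\section{Infinitesimal braidings and isogenies}

We work over $\mathbb C$ and use the terminology of \cite{EGNO}. We
write $d(X)$ for the Frobenius--Perron dimension of an object $X$.
Integral finite tensor categories are exactly the representation
categories of finite dimensional quasi-Hopf algebras \cite{EO}.

A \emph{corner} of a finite multitensor category $\E$ is a tensor
category $\one_i\ot\E\ot\one_i$, where $\one_i$ is a simple summand of
$\one$. Two finite tensor categories are Morita equivalent if they are
corners of one indecomposable finite multitensor category.
Equivalently, one is the category of bimodules over an indecomposable
exact algebra in the other. This happens if and only if their centers
are braided equivalent \cite[Theorem 8.12.3]{EGNO}. An indecomposable
multitensor category has the same center as its corners, and we regard
it as a member of their Morita class.

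\subsection{Actions of fusion categories}

\begin{lemma}\label{socle}
Let a fusion category $\F$ act on a finite abelian category $\M$. For
$X\in\F$, the functor $X\ot-$ preserves semisimple objects, socles and
injective hulls.
\end{lemma}

\begin{proof}
Write $\M$ as the category $\F_A$ of modules over an algebra $A\in\F$,
and let $N$ be the largest nilpotent ideal of $A$. It annihilates
every simple module. By \cite{CSZ}, an algebra in a finite tensor
category with no nonzero nilpotent ideals is exact. Hence $\F_{A/N}$
is semisimple. So the semisimple objects of $\M$ are exactly the
modules annihilated by $N$, and they are preserved by $X\ot-$.

For $s\in\M$ simple and $m\in\M$ arbitrary we now get
$$
\Hom(s,X\ot m)=\Hom(X^*\ot s,m)=\Hom(X^*\ot s,\soc m)
=\Hom(s,X\ot\soc m),
$$
so socles are preserved. Injective objects are preserved because
$X\ot-$ has an exact left adjoint.
\end{proof}

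Let $\E$ be a finite tensor category. Let $\E_f$ consist of the
objects $X$ such that left multiplication by $X$, and by each of its
iterated duals, preserves semisimple objects. This is a fusion
subcategory, and by Lemma \ref{socle} it is the largest one. For a
semisimple object $Y\in\E$, let $Y_f$ be the sum of its simple
subobjects that lie in $\E_f$. By rigidity, $Y\mapsto Y_f$ commutes
with tensoring on either side by objects of $\E_f$.

\subsection{The infinitesimal braiding}

Let $J=J_\E$ be the injective hull of $\one$, and put
$$
W:=\soc(J/\one),\qquad V=V(\E):=W_f.
$$
Let $X\in\E_f$. By Lemma \ref{socle}, both $J\ot X$ and $X\ot J$ are
injective hulls of $X$. So there is an isomorphism $J\ot X\to X\ot J$
which is the identity on $X$. Dividing by $X$ and taking socles, we
get an isomorphism $W\ot X\to X\ot W$, which restricts to
$$
\sigma_X:V\ot X\to X\ot V.
$$
It does not depend on the choice made. Indeed, the difference of two
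choices factors through $(J/\one)\ot X$, so it sends the socle
$W\ot X$ of this object into $\soc(X\ot J)=X$. The same argument shows
that $\sigma_X$ is natural and multiplicative in $X$. Thus $V$ is an
object of $\Z(\E_f)$.

\begin{definition}
The \emph{infinitesimal braiding} of $\E$ is the pair $(V,c_V)$, where
$c_V:=\sigma_V\in\End(V\ot V)$.
\end{definition}

Let $\E^0$ be the tensor subcategory generated by $J$. It contains the
injective hulls of its objects, since $X\ot J$ is injective and
contains $X$. Also $(\E^0)_f=\E^0\cap\E_f$. Hence $\E^0$ and $\E$ have
the same infinitesimal braiding.

\begin{definition}
A tensor functor $F$ between finite tensor categories is
\emph{\'etale} if it preserves socles and injective objects, and
$F(Y_f)=F(Y)_f$ for every semisimple object $Y$.
\end{definition}

\'Etale functors are closed under composition. By construction, an
\'etale functor $F:\E\to\E'$ sends $J_\E$ to $J_{\E'}$, and the
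infinitesimal braiding of $\E$ to that of $\E'$.

\subsection{Condensation and isogeny}

Let $R$ be a connected \'etale algebra in $\Z(\E)_f$, i.e., a
commutative separable algebra with $\dim\Hom_{\Z(\E)}(\one,R)=1$ (see
\cite{DMNO}). The category $\E_R$ of right $R$-modules in $\E$ is
monoidal under $\ot_R$, and so is the free module functor $\E\to\E_R$.
Every $R$-module is a summand of a free one, so $\E_R$ is a finite
multitensor category. It is indecomposable because $R$ is connected.
We call $\E_R$ a \emph{condensation} of $\E$.

\begin{definition}
\emph{Isogeny} is the smallest equivalence relation on finite tensor
categories which contains Morita equivalence, and under which every
$\E$ is equivalent to the corners of its condensations. Two quasi-Hopf
algebras are isogenous if their representation categories are.
\end{definition}

\begin{example}\label{examples}
Let $G$ be a finite group.

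(i) De-equivariantization is the condensation of
$R=\Fun(G)\in\Rep G\subset\Z(\E)$. So a category is isogenous to its
equivariantizations and de-equivariantizations. In particular,
$A_q(\g)$ is isogenous to $\mathfrak u_q(\mathfrak b)$ by \cite{EG2}.

(ii) A faithful grading $\E=\bigoplus_{g\in G}\E_g$ gives a Tannakian
subcategory $\Rep G\subset\Z(\E)$, whose objects are multiples of
$\one$ in $\E$. For $R=\Fun(G)$ we get
$\E_R=\bigoplus_{g,h}\E_{g^{-1}h}$, with corners $\E_1$. So $\E$ is
isogenous to $\E_1$.

(iii) Let $\F$ be a fusion category and $R\in\Z(\F)$ its canonical
Lagrangian algebra. The corners of $\F_R$ are $\Vect$, so
$\E\boxtimes\F$ is isogenous to $\E$.
\end{example}

\section{The quasi-Hopf algebra $K$}

Let $\zeta$ be a primitive sixth root of unity. Let $U$ be an object
of a fusion category, and let $c\in\End(U\ot U)$ satisfy the braid
relation and
\begin{equation}\label{hecke}
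(c+1)(c-\zeta)=0.
\end{equation}
Then the Hecke algebra acts on $U^{\ot n}$ by operators
$c_1,\dots,c_{n-1}$. This algebra is semisimple for $n\le5$. Let $S^n$
and $L^n$ be the largest subobjects of $U^{\ot n}$ on which all $c_i$
act by $-1$ and by $\zeta$, respectively.

\begin{definition}
The pair $(U,c)$ is \emph{special} if
$$
d(S^n)=d(L^n)=2,\ 2,\ 1,\ 0\qquad\text{for } n=1,\ 2,\ 3,\ 4.
$$
An object of a braided fusion category is special if it forms a
special pair with its braiding.
\end{definition}

Special objects are preserved by braided tensor functors and by
duality.

Let $\F$ be a fusion category, and let $U\in\Z(\F)$ be special. The
subobject $S^2=\ker(1+c)$ of the tensor algebra $T(U)$ is primitive.
Therefore
$$
B=B(U):=T(U)/(S^2)=\one\oplus U\oplus L^2\oplus L^3
$$
is a Hopf algebra in $\Z(\F)$, with $d(B)=6$. The quantum symmetrizer
acts on $L^n$ by $(n)_\zeta!$, which is nonzero for $n\le3$. Hence $B$
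is the Nichols algebra of $U$, and in particular it is coradically
graded. It is an exterior algebra of a Hecke symmetry in the sense of
Gurevich \cite{G}. See \cite{Le} for the problem of finding Nichols
algebras in fusion categories coming from affine Lie algebras.

Let $\C(\F,U)$ be the finite tensor category of right $B$-comodules in
$\F$. Its dimension is $6\FP\F$, and its semisimple objects are the
trivial comodules, which form $\F$. The injective hull of $\one$ is
the regular comodule $B$. For $X\in\F$ the half-braiding
$B\ot X\to X\ot B$ is a map of comodules. It follows that
\begin{equation}\label{infC}
\text{the infinitesimal braiding of $\C(\F,U)$ is $(U,c_{U,U})$.}
\end{equation}

\begin{lemma}\label{simple}
If $U\in\Z(\F)$ is special, then $U$ and $S^2$ are simple objects of
$\F$.
\end{lemma}

\begin{proof}
We may assume that $U$ generates $\F$. Summands of an object of
integer dimension have integer dimension, so $\F$ is integral. Hence
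it has a spherical structure whose dimensions are the
Frobenius--Perron dimensions \cite[Propositions 8.23, 8.24]{ENO}.

The object $U$ is simple in $\Z(\F)$. Otherwise it would have an
invertible summand $x$, and $x^{\ot4}$ would lie in $S^4$ or in $L^4$.
So the partial traces $\theta_\pm:=\Tr_2(c^{\pm1})$ are scalars.

Let $\phi\in\End_\F(U)$. Naturality of the half-braiding gives
$c(1\ot\phi)=(\phi\ot1)c$, and therefore
$\Tr_2(c^{\pm1}(1\ot\phi))=\theta_\pm\phi$. By \eqref{hecke} we have
$c-\zeta c^{-1}=\zeta-1$, so
$$
(\theta_+-\zeta\theta_-)\,\phi=(\zeta-1)\Tr(\phi)\id_U.
$$
Taking $\phi=\id$ gives $\theta_+-\zeta\theta_-=2(\zeta-1)\ne0$. Hence
every $\phi$ is a scalar, and $U$ is simple in $\F$.

The inclusion $S^3\subset U\ot S^2$ gives a nonzero morphism
$U^*\ot S^3\to S^2$. Since $S^3$ is invertible, the source is simple
of dimension $2$. So this morphism is an isomorphism.
\end{proof}

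We now construct a special object. Let $q=e^{\pi i/6}$, and let $\A$
be the braided fusion category of $U_q(\mathfrak{sl}_3)$, that is,
$\mathfrak{sl}_3$ at level $3$ (see \cite{BK,W}). It is integral of
dimension $36$ and graded by $\mathbb Z/3$. Its invertible objects
form a Tannakian subcategory $\Rep(\mathbb Z/3)$ in degree $0$. The
vector object $X$ has degree $1$. Its braiding has the eigenvalue
$q^{2/3}=e^{\pi i/9}$ on the symmetric square and $-q^{-4/3}$ on the
exterior square. For $n=1,2,3,4$, its $n$-th symmetric power has
dimension
$$
[n+1]_q[n+2]_q/[2]_q=2,\ 2,\ 1,\ 0,
$$
and its $n$-th exterior power is $X,\ X^*,\ \one,\ 0$.

Let $\lambda=-q^{-2/3}=e^{8\pi i/9}$, a primitive ninth root of unity.
Let $\mathcal P$ be the pointed braided category on
$\mathbb Z/9=\langle g\rangle$ with quadratic form
$g^j\mapsto\lambda^{j^2}$. Then $U:=X\boxtimes g$ is special, with
$\zeta=q^{-2}$.

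Let $\B\subset\A\boxtimes\mathcal P$ be spanned by the objects
$Y\boxtimes g^j$ with $\deg Y\equiv j\pmod 3$. It has dimension $108$
and contains $U$. The invertible objects of $\A$ and the object $g^3$
generate a Tannakian subcategory of $\B$ of dimension $9$. Let
$\F_{12}$ be the corresponding de-equivariantization. It is an
integral fusion category of dimension $12$, and the functor
$\B\to\F_{12}$ lifts to a braided functor $\B\to\Z(\F_{12})$. So $U$
gives a special object of $\Z(\F_{12})$.

\begin{definition}
We let $K$ be a quasi-Hopf algebra with $\Rep K=\C(\F_{12},U)$. It has
dimension $72$ and is unique up to twist equivalence.
\end{definition}

The next lemma is our version of the obstruction of \cite{GHR}.

\begin{lemma}\label{noloc}
Let $H$ be a semisimple Hopf algebra. There is no special pair $(V,c)$
in $\Rep H$ with $V$ simple.
\end{lemma}

\begin{proof}
Suppose that there is one. Let $P$ be the projector of $V\ot V$ onto
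$L^2$ along $S^2$, and put $r=2P-1$. Then $r^2=1$ and $\Tr r=0$. The
antipode of $H$ is an involution \cite{LR}, so both ordinary partial
traces of $r$ commute with $H$. They are therefore scalars, and hence
zero. Thus $r\in\mathfrak{sl}_2\ot\mathfrak{sl}_2$.

Write $r=\sum_{i=1}^k a_i\ot b_i$, where both families are linearly
independent. For $x,y\in\mathfrak{sl}_2$ we have
$xy=\frac12\Tr(xy)+\frac12[x,y]$. So the
$\mathfrak{sl}_2\ot\mathfrak{sl}_2$-component of the equation $r^2=1$
is
$$
\sum_{i<j}[a_i,a_j]\ot[b_i,b_j]=0.
$$
The bracket $\Lambda^2\mathfrak{sl}_2\to\mathfrak{sl}_2$ is an
isomorphism, so $k=1$. After rescaling, $r=a\ot b$ with $a^2=b^2=1$
and $\det a=\det b=-1$. On $V^{\ot3}$ this gives
$$
(r_1r_2)^2=1\ot(ba)^2\ot1.
$$
The left side is the identity on $S^3\ne0$. So the $2\times2$ matrix
$(ba)^2$ has eigenvalue $1$ and determinant $1$, and is unipotent.
Hence all eigenvalues of $r_1r_2$ are $\pm1$.

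On the other hand, $\dim S^3+\dim L^3<8$, so $V^{\ot3}$ contains the
$2$-dimensional irreducible representation of the Hecke algebra. There
$P_1$ and $P_2$ are distinct idempotents of rank one. The braid
relation reads
$$
P_1P_2P_1-P_2P_1P_2=\frac{\zeta}{(1+\zeta)^2}(P_1-P_2)
=\frac13(P_1-P_2).
$$
So in this representation $\Tr(P_1P_2)=1/3$ and $\Tr(r_1r_2)=-2/3$.
This is not an integer, a contradiction.
\end{proof}

\section{Main results}

Our first main result concerns arbitrary finite tensor categories.

\begin{theorem}\label{main1}
Let $\E$ and $\E'$ be isogenous finite tensor categories. Then there
are a finite tensor category $\C$, Morita equivalent to $\E'$, and an
\'etale tensor functor $\E^0\to\C^0$. In particular, this functor
sends $J_\E$ to $J_\C$, and the infinitesimal braiding of $\E$ to that
of $\C$.
\end{theorem}

The second one describes the Morita class of our example.

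\begin{theorem}\label{main2}
(i) Let $\F$ be a fusion category and $U\in\Z(\F)$ a special object.
Every finite tensor category Morita equivalent to $\C(\F,U)$ has the
form $\C(\F',U')$, where $\F'$ is a fusion category and $U'\in\Z(\F')$
is special.

(ii) Let $\D$ be an integral finite tensor category of dimension prime
to $6$. Every finite tensor category Morita equivalent to
$\Rep K\boxtimes\D$ has the form $\C(\F',U')\boxtimes\D'$, where $U'$
is special and $\D'$ is integral of the same dimension as $\D$.
\end{theorem}

These theorems are proved in Sections 5 and 6. Together they answer
the question in the introduction.

\begin{theorem}\label{main3}
The quasi-Hopf algebra $K$ is not isogenous to any finite dimensional
Hopf algebra. More generally, this holds for $K\ot A$, where $A$ is
any finite dimensional quasi-Hopf algebra of dimension prime to $6$.
The algebras $K\ot A$ fall into infinitely many isogeny classes.
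\end{theorem}

\begin{proof}
Suppose that $\E=\Rep H$ is isogenous to $\Rep K\boxtimes\Rep A$,
where $H$ is a Hopf algebra. By Theorems \ref{main1} and \ref{main2},
there is an \'etale functor
$$
F:\E^0\to(\C(\F',U')\boxtimes\D')^0,
$$
where $U'$ is special and $\D'$ is integral of dimension prime to $6$.
Put $V=V(\E)$ and $V'=V(\D')\in\Z(\D'_f)$. The injective hull of
$\one$ in a Deligne product is the product of the injective hulls. So
by \eqref{infC},
$$
F(V)=(U'\boxtimes\one)\oplus(\one\boxtimes V'),
$$
and $F(c_V)$ is the braiding of this object of
$\Z(\F')\boxtimes\Z(\D'_f)$.

Consider the eigenvalues of $F(c_V^2)$. On $U'\ot U'$ they are $1$ on
$S^2$ and $\zeta^2$ on $L^2$. On the mixed summands they are $1$. On
$V'\ot V'$ they are products of twists of $\Z(\D'_f)$ and their
inverses. The order of the twist of a modular category divides the
cube of its dimension \cite{E}, and $\FP\D'_f$ divides $\FP\D'$
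\cite[Theorem 7.17.6]{EGNO}. So the eigenvalues on $V'\ot V'$ have
order prime to $3$, whereas $\zeta^2$ has order $3$.

Hence $Y:=\ker(c_V^2-\zeta^2)\subset V\ot V$ satisfies
$F(Y)=L^2\subset U'\ot U'$. Let $V_1\subset V$ be the image of the
corresponding morphism $V^*\ot Y\to V$. Then $F(V_1)$ is a nonzero
subobject of $U'$, so $F(V_1)=U'$ by Lemma \ref{simple}. The functor
$F$ is exact and faithful, and it preserves dimensions. Therefore
$V_1$ is simple, $c_V$ preserves $V_1\ot V_1$, and $V_1$ forms a
special pair with the restriction of $c_V$. But $V_1$ lies in the
fusion subcategory $\E_f$ of $\Rep H$, which is the representation
category of a semisimple Hopf algebra. This contradicts Lemma
\ref{noloc}.

For the last statement, note that $d(J_\C)\le\FP\C$, and that $\FP\C$
is a Morita invariant. So by Theorem \ref{main1}, the number $d(J_\E)$
is bounded as $\E$ runs over an isogeny class. If $A$ is a Taft
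algebra of dimension $p^2$, with $p\ge5$ prime, then for $K\ot A$ this
number is $6p$.
\end{proof}

In \cite{EG2} the center of $\Rep A_q(\g)$ is obtained from the center
of $\Rep\mathfrak u_q(\mathfrak b)$ by de-equivariantizing the
centralizer of a Tannakian subcategory. The quantum double of $K$ has
no such description.

\begin{corollary}
Let $H$ be a finite dimensional Hopf algebra, and let
$\Rep G\subset\Z(\Rep H)$ be a Tannakian subcategory with M\"uger
centralizer $(\Rep G)'$. Then the de-equivariantization $(\Rep G)'_G$
is not braided equivalent to $\Z(\Rep K)$.
\end{corollary}

\begin{proof}
The category $(\Rep G)'_G$ consists of the local modules over
$R=\Fun(G)$, so by \cite{S} it is the center of $(\Rep H)_R$. An
equivalence with $\Z(\Rep K)$ would make $\Rep K$ Morita equivalent to
a condensation of $\Rep H$.
\end{proof}

\begin{remark}
Two related questions are not settled here. The algebra $K$ is not
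basic, and we do not decide whether every basic quasi-Hopf algebra is
isogenous to a Hopf algebra. Also, an embedding of quasi-Hopf algebras
need not be an isogeny, and we do not decide whether $K$ embeds into a
twist of some finite dimensional Hopf algebra.
\end{remark}

\section{Proof of Theorem \ref{main1}}

Write $\E\preceq\E'$ if for every finite tensor category $\D$ in the
Morita class of $\E$ there are a finite tensor category $\D'$ in the
Morita class of $\E'$ and an \'etale functor $\D^0\to\D'^{\,0}$. This
is a reflexive and transitive relation on Morita classes. So it is
enough to prove that
$$
\E\preceq\E_R\quad\text{and}\quad\E_R\preceq\E
$$
for every connected \'etale algebra $R\in\Z(\E)_f$.

\subsection{Proof that $\E\preceq\E_R$}

Let $\D$ be Morita equivalent to $\E$, so that both are corners of an
indecomposable multitensor category $\mathcal I$. We regard $R$ as an
algebra in $\Z(\mathcal I)=\Z(\D)$. The corners of $\D_R$ and of
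$\E_R$ are corners of $\mathcal I_R$, so $\D_R$ is in the Morita class
of $\E_R$.

Let $M\in\D_R$. By Lemma \ref{socle}, the socle of $M$ as an object of
$\D$ is an $R$-submodule. Since $R$ is separable, an $R$-module which
is semisimple in $\D$ is semisimple in $\D_R$, and likewise for
injectivity. It follows that the socles of $M$ in $\D$ and in $\D_R$
coincide. Applying Lemma \ref{socle} again, we see that the free
module functor $F:\D\to\D_R$ preserves socles and injective objects.

Write the unit object of $\D_R$ as a sum $\bigoplus_i\one_i$ of simple
objects. Then $F(J_\D)$ is the sum of the injective hulls of the
$\one_i$, and each of these lies in the corresponding corner. So
$F(\D^0)$ lies in the direct sum of the corners. Let $\D'$ be the
first corner. Projecting to it, we get a tensor functor
$$
F_1:\D^0\to\D'^{\,0}
$$
which preserves socles and injective objects.

As $F_1$ preserves semisimple objects, it sends $(\D^0)_f$ to $\D'_f$.
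It remains to show that a simple object $X\in\D^0$ lies in $\D_f$
whenever $F_1(X)$ has a simple summand $Y\in\D'_f$.

Let $m\in\D$ be semisimple. Then $F(m)$ is semisimple. Apply Lemma
\ref{socle} to the action of $\D'_f$ on $\one_1\ot_R\D_R$. It shows
that $Y\ot_RF(m)$ is semisimple. Hence its underlying object $Y\ot m$
is semisimple in $\D$. We also have
$\Hom_\D(X,Y)=\Hom_R(F(X),Y)\ne0$, so $X$ embeds into $Y$. Thus
$X\ot m$ is semisimple. The same argument applies to every iterated
dual of $X$, so $X\in\D_f$. Therefore $F_1$ is \'etale.

\subsection{Proof that $\E_R\preceq\E$}

Let $\D$ be a tensor category in the Morita class of $\E_R$. It is the
category of $A$-bimodules in $\E_R$, for an indecomposable exact
algebra $A\in\E_R$.

Regard $A$ as an algebra in $\E$. Its right modules in $\E$ and in
$\E_R$ are the same. The free module functor preserves projective
objects, and every object of $\E_R$ is a summand of a free module. So
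$A$ is exact and indecomposable in $\E$ as well. Thus the category
$\D'$ of $A$-bimodules in $\E$ is a finite tensor category Morita
equivalent to $\E$. It contains $\D$ as the full tensor subcategory of
bimodules whose left and right $R$-actions correspond under the
half-braiding of $R$.

Using the half-braiding, identify $R$-bimodules in $\E$ with modules
over the separable algebra $R\ot R\in\Z(\E)_f$. Since $R$ is
commutative, the multiplication $R\ot R\to R$ is a surjective algebra
homomorphism, so it is the projection onto a direct factor. Hence
$\E_R$ is a direct summand of the abelian category of $R$-bimodules.
By rigidity, the complementary summand is stable under tensoring with
$\E_R$ on both sides. As $A\in\E_R$, the resulting decomposition of an
$A$-bimodule is a decomposition into $A$-bimodules.

Thus $\D$ is a direct summand of the abelian category $\D'$. In
particular $J_\D=J_{\D'}$ and $\D^0=\D'^{\,0}$, so the identity
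functor has the required properties. Theorem \ref{main1} is proved.

\section{Proof of Theorem \ref{main2}}

\subsection{Proof of (i)}

Let $\C=\C(\F,U)$ and $B=B(U)$. Any finite tensor category Morita
equivalent to $\C$ is the category ${}_A\C_A$ of bimodules over the
internal endomorphism algebra $A=\underline{\End}(m)$, where $m$ is a
simple object of an indecomposable exact module category $\M$.

We first reduce to the case $\soc A=\one$. The subalgebra
$A_0:=\soc A$ of coinvariants represents the functor
$X\mapsto\Hom(X\ot m,m)$ on $\F$. By Lemma \ref{socle}, $m$ generates
a semisimple indecomposable module category over $\F$, and this
category is $\F_{A_0}$. So $\widetilde\F:={}_{A_0}\F_{A_0}$ is a
fusion category \cite[Theorem 2.18]{ENO}. By \cite{S}, the functor
$Z\mapsto\widetilde Z:=A_0\ot Z$ is a braided equivalence
$\Z(\F)\to\Z(\widetilde\F)$. In particular, $\widetilde U$ is special
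and $\widetilde B=B(\widetilde U)$.

An $A_0$-bimodule in $\C$ is an object $X\in\widetilde\F$ with a
coaction $X\to X\ot B=X\ot_{A_0}\widetilde B$ which is a map of
bimodules. Hence ${}_{A_0}\C_{A_0}=\C(\widetilde\F,\widetilde U)$. In
this category $A$ is an algebra whose socle is the unit object, and
its category of bimodules is still ${}_A\C_A$. So we may assume that
$\soc A=\one$.

If $A=\one$ there is nothing to prove, so suppose that $A\ne\one$. We
claim that $A\cong B$ as an algebra in $\C$. Since $\soc A=\one$, the
comodule $A$ embeds into the injective hull $B$, compatibly with the
units. The object $\soc(B/\one)=U$ is simple by Lemma \ref{simple}, so
the image of $A$ contains $\one\oplus U$. Extend the inclusion
$U\to A$ to a homomorphism $f:T(U)\to A$ of algebras in $\F$.

The Hopf algebra map $T(U)\to B$ makes $T(U)$ a $B$-comodule algebra,
and $f$ is a map of comodules because it is one on $\one\oplus U$. The
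subobject $S^2\subset T(U)$ is primitive and maps to zero in $B$, so
it is coinvariant. Hence $f(S^2)\subset\soc A=\one$. But $S^2$ is
simple of dimension $2$ by Lemma \ref{simple}, so $f(S^2)=0$. Thus $f$
induces a map of comodule algebras $B\to A$. It is injective, since it
is injective on the socle. It is then an isomorphism, since $A$ embeds
into $B$. This proves the claim.

By the fundamental theorem on Hopf modules, every right $B$-module in
$\C$ has the form $X\ot B$ with $X\in\F$. Under this correspondence,
$B$-bimodules in $\C$ correspond to left $B$-modules in $\F$, and
$\ot_B$ corresponds to the tensor product of modules (cf.\ \cite{BD}).
Modules over $B$ are the same as comodules over the dual Hopf algebra,
which is the Nichols algebra $B(U^*)$. Therefore
${}_B\C_B=\C(\F,U^*)$, and $U^*$ is special.

\subsection{Proof of (ii)}

Put $\C=\Rep K$ and $N=\FP\D$. Let $\E$ be Morita equivalent to
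$\C\boxtimes\D$. Then $\FP\E=72N$, and the forgetful functor
$$
\Phi:\Z(\C)\boxtimes\Z(\D)=\Z(\E)\to\E
$$
is surjective. In particular, $\E$ is integral.

Let $\E_1$ and $\E_2$ be the tensor subcategories of $\E$ generated by
$\Phi(\Z(\C))$ and $\Phi(\Z(\D))$. The dimension of a finite tensor
category is divisible by the dimensions of its surjective images and
of its tensor subcategories \cite[Lemma 6.2.4, Theorem 7.17.6]{EGNO}.
So $\FP\E_1$ divides both $72^2$ and $72N$, and hence divides $72$. In
the same way, $\FP\E_2$ divides $N$.

For $X\in\Z(\C)$ and $Y\in\Z(\D)$, the braiding
$\Phi(X)\ot\Phi(Y)\to\Phi(Y)\ot\Phi(X)$ is the half-braiding of $X$,
and it is also the inverse of the half-braiding of $Y$. So it is
natural in both $\Phi(X)$ and $\Phi(Y)$ with respect to all morphisms
of $\E$. Every object of $\E_1$ is the cokernel of a morphism between
objects of $\Phi(\Z(\C))$, and similarly for $\E_2$. Hence these
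isomorphisms extend to $\E_1\times\E_2$, and they make the product
functor
$$
\E_1\boxtimes\E_2\to\E
$$
into a tensor functor. It is surjective, and its source has dimension
at most $72N$. So it is an equivalence \cite[Section 6.3]{EGNO}, with
$\FP\E_1=72$ and $\FP\E_2=N$.

By construction, the subcategory $\Z(\C)$ of
$\Z(\E)=\Z(\E_1)\boxtimes\Z(\E_2)$ lies in the first factor. Both
$\Z(\C)$ and $\Z(\E_1)$ have dimension $72^2$, so they coincide. Thus
$\E_1$ is Morita equivalent to $\C$, and by (i) it has the form
$\C(\F',U')$. Taking $\D'=\E_2$, we obtain Theorem \ref{main2}.

\begin{thebibliography}{DMNO}

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, Pointed Hopf
algebras, in: New directions in Hopf algebras, MSRI Publ. 43 (2002).

\bibitem[A]{A} I. Angiono, Basic quasi-Hopf algebras over cyclic
groups, Adv. Math. 225 (2010).

\bibitem[AG]{AG} I. Angiono and C. Galindo, Pointed finite tensor
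categories over abelian groups, Internat. J. Math. 28 (2017).

\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., Lectures on tensor
categories and modular functors, AMS, 2001.

\bibitem[BD]{BD} Yu. Bespalov and B. Drabant, Hopf (bi-)modules and
crossed modules in braided monoidal categories, J. Pure Appl. Algebra
123 (1998).

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski and T. Zorman, Simple
algebras and exact module categories, arXiv:2501.06629.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and
V. Ostrik, The Witt group of non-degenerate braided fusion categories,
J. Reine Angew. Math. 677 (2013).

\bibitem[E]{E} P. Etingof, On Vafa's theorem for tensor categories,
Math. Res. Lett. 9 (2002).

\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, On radically graded
finite-dimensional quasi-Hopf algebras, Mosc. Math. J. 5 (2005).

\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, The small quantum group
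as a quantum double, J. Algebra 322 (2009).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
Tensor categories, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion
categories, Ann. of Math. 162 (2005).

\bibitem[EO]{EO} P. Etingof and V. Ostrik, Finite tensor categories,
Mosc. Math. J. 4 (2004).

\bibitem[GHR]{GHR} C. Galindo, S.-M. Hong and E. Rowell, Generalized
and quasi-localizations of braid group representations, Int. Math.
Res. Not. (2013), no. 3.

\bibitem[G]{G} D. Gurevich, Algebraic aspects of the quantum
Yang--Baxter equation, Leningrad Math. J. 2 (1991).

\bibitem[HLYY]{HLYY} H.-L. Huang, G. Liu, Y. Yang and Y. Ye, Finite
quasi-quantum groups of diagonal type, J. Reine Angew. Math. 759
(2020).

\bibitem[LR]{LR} R. Larson and D. Radford, Finite dimensional
cosemisimple Hopf algebras in characteristic $0$ are semisimple,
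J. Algebra 117 (1988); Semisimple cosemisimple Hopf algebras, Amer. J.
Math. 110 (1988).

\bibitem[Le]{Le} S. Lentner, Lecture notes on Nichols algebras,
arXiv:2602.00651.

\bibitem[Li]{Li} B. Li, Classification of finite-dimensional Nichols
algebras of rank two in twisted Yetter--Drinfeld categories,
arXiv:2609.09812.

\bibitem[M]{M} M. Mombelli, Module categories over pointed Hopf
algebras, Math. Z. 266 (2010).

\bibitem[S]{S} P. Schauenburg, The monoidal center construction and
bimodules, J. Pure Appl. Algebra 158 (2001).

\bibitem[W]{W} H. Wenzl, Hecke algebras of type $A_n$ and subfactors,
Invent. Math. 92 (1988).

\end{thebibliography}

\end{document}
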